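# Random simplicial faces of the elliptope: a proof by counting modulo 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tropp proved that $r$ random vertices of the set of $n\times n$ correlation matrices generate a simplicial face with high probability when $r\le c\sqrt n$. We give a short, self-contained proof whose probabilistic part is a single union bound over quadratic polynomials modulo 3. It yields all three of Tropp's probability bounds, for every bias, and improves the constant in his main bound from $0.0003$ to $1$. A separate elementary argument shows that, for every fixed bias, one can take $r=\sqrt{2n}-O(1)$.

## 1. Known and new results

The *elliptope* $\mathcal E_n$ is the set of real positive semidefinite (psd) $n\times n$ matrices with unit diagonal. A convex subset of $\mathcal E_n$ is a *face* if it contains both endpoints of every segment in $\mathcal E_n$ whose relative interior it meets. A face is *simplicial* if it is a simplex.

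Fix integers $n,r\ge1$ and a bias $p\in(0,1)$, and put
$$q=\min(p,1-p),\qquad R=1+\binom r2 .$$
Let $W$ be an $n\times r$ matrix with independent entries, equal to $+1$ with probability $p$ and to $-1$ otherwise. Let $\xi_1,\dots,\xi_r$ be its columns, and define
$$F=\operatorname{conv}\{\xi_1\xi_1^{\mathsf T},\dots,\xi_r\xi_r^{\mathsf T}\},$$
$$\varepsilon=\mathbb P\{F\text{ is not a simplicial face of }\mathcal E_n\text{ of dimension }r-1\}.$$

### Previous work

Laurent and Poljak [LP] showed that a simplicial face with $r$ extreme points requires $n\ge R$, so that $r<\sqrt{2n}+1$. They also gave a linear-algebraic criterion for $F$ to be such a face. Using that criterion, Tropp [T, Theorems 2.9–2.11] proved
$$\varepsilon\le r^2\exp(-n/r^2)\qquad\text{if }p=\tfrac12,\tag{T1}$$
$$\varepsilon\le r^2\exp\bigl(-4p^2(1-p)^2n/r^2\bigr),\tag{T2}$$
$$\varepsilon\le 4\exp\Bigl(\frac{r^2-c\,p^2(1-p)^2n}{4}\Bigr),\qquad c\ge 0.0003.\tag{T3}$$
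The main theorem is (T3), which reaches the optimal order $r\asymp\sqrt n$. Its proof combines Oliveira's lower-tail inequality for random matrices [Ol] with hypercontractivity on the biased cube. The other two bounds use the matrix Chernoff inequality, and (T2) also needs an eigenvalue computation on symmetric tensors.

For $p=\frac12$, Luh [L, Theorem 10.3] recently reached the exact threshold: if $r$ is the largest integer with $R\le n$, then $\varepsilon\le C(\log n)^Cn^{-1/4}$. His proof uses the weight distribution of Reed–Muller codes [ASW] and a polynomial anticoncentration theorem of Meka, Nguyen and Vu.

The simplest earlier route I know to a bound like (T3) is implicit in three auxiliary lemmas of that paper [L, Lemmas 7.1–7.3]. Combined with the Laurent–Poljak criterion, they give $\varepsilon\le e^{-n/32}$ when $p=\frac12$ and $n\ge8R$. That argument first bounds the probability that one polynomial vanishes at one row of $W$. It then exposes the rows in turn, chooses a polynomial adaptively at each step, couples the rank process to a binomial variable, and applies Chernoff's inequality.

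### What is new

**Theorem 1.** For all $n,r\ge1$ and $p\in(0,1)$,
$$\varepsilon\le\frac{3^R-1}{2}\,(1-q^2)^n .$$

**Corollary 2.** For all $n,r\ge1$ and $p\in(0,1)$,
$$\text{(a)}\quad\varepsilon\le\exp\Bigl(\frac{r^2-q^2n}{4}\Bigr),\qquad\qquad\text{(b)}\quad\varepsilon\le r^2\exp\Bigl(-\frac{4q^2n}{r^2}\Bigr).$$

Since $q\ge p(1-p)$, part (a) gives (T3) with $c=1$ and without the factor 4. Part (b) gives (T2), and at $p=\frac12$ it is exactly (T1).

The main contribution is the proof. It keeps the estimate for one polynomial at one row, and replaces the rest of the probabilistic argument with a union bound. It needs no matrix or scalar concentration inequality, no moment estimate, and no exposure or coupling. The geometric criterion is proved along the way, so nothing beyond elementary linear algebra is quoted.

Section 3 adds a sharper range of $r$ for every fixed bias. It is not needed for Tropp's theorems.

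### Sources of the ideas

Step 1 below reproves the criterion of [LP, Theorem 4.2], in the form that Kueng and Tropp [KT] call Schur independence. Step 3 uses the classical minimum-distance argument for Reed–Muller codes. Union bounds over codewords are standard in coding theory; see [ASW].

Rank estimates modulo 2 are transferred to the reals in [BV] and [L]. This requires a change of variables, because $+1\equiv-1\pmod 2$. Modulo 3 no change of variables is needed, and the minimum distance alone suffices for Tropp's theorems at every bias.

## 2. The proof

### Proof of Theorem 1

Consider polynomials of the form
$$f(x)=a_0+\sum_{1\le i<j\le r}a_{ij}x_ix_j, \tag{1}$$
whose $R$ coefficients lie in $\mathbb R$ or in $\mathbb F_3$. Call $f$ a *relation* if its coefficients are not all zero and it vanishes at every row of $W$.

**Step 1. If there is no real relation, then $F$ is a simplicial face of dimension $r-1$.**

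Suppose $Wu=0$. The polynomial $u_1+\sum_{j>1}u_jx_1x_j$ equals $x_1\langle u,x\rangle$ on sign vectors, so it vanishes at every row. Hence $u=0$, and $W$ has a left inverse $L$. Since $L\xi_i\xi_i^{\mathsf T}L^{\mathsf T}=e_ie_i^{\mathsf T}$, the matrices $\xi_i\xi_i^{\mathsf T}$ are linearly independent. Thus $F$ is a simplex of dimension $r-1$.

The set
$$G=\{X\in\mathcal E_n:\ v^{\mathsf T}Xv=0\text{ for all }v\perp\operatorname{range}W\}$$
contains $F$. It is a face, because each map $X\mapsto v^{\mathsf T}Xv$ is linear and nonnegative on $\mathcal E_n$. It remains to show that $G\subseteq F$.

Let $X\in G$. Since $X$ is psd, $v^{\mathsf T}Xv=0$ implies $Xv=0$, so $\operatorname{range}X\subseteq\operatorname{range}W$. Hence $X=WAW^{\mathsf T}$, where $A=LXL^{\mathsf T}$ is psd. For every $k$,
$$0=X_{kk}-1=(\operatorname{tr}A-1)+\sum_{i<j}2A_{ij}W_{ki}W_{kj}.$$
As there is no relation, $A$ is diagonal with trace 1. Therefore $X=\sum_iA_{ii}\,\xi_i\xi_i^{\mathsf T}\in F$.

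**Step 2. If there is a real relation, then there is one over $\mathbb F_3$.**

Vanishing at the rows of $W$ is a homogeneous linear system in the coefficients of $f$, and its matrix has integer entries. If it has a nonzero real solution, then it has an integer solution with greatest common divisor 1. That solution remains nonzero modulo 3.

**Step 3. The union bound.**

Fix a nonzero $f$ of the form (1) over $\mathbb F_3$, and let $z$ be a row of $W$. We claim that
$$\mathbb P\{f(z)\ne0\}\ge q^2. \tag{2}$$
This is clear if $f$ is constant. Otherwise choose $a_{ij}\ne0$, and condition on all coordinates of $z$ except $z_i$ and $z_j$. As a function of those two coordinates, $f$ has the form $g(s,t)=a_{ij}st+\alpha s+\beta t+\gamma$, and
$$g(1,1)-g(1,-1)-g(-1,1)+g(-1,-1)=4a_{ij}\ne0 .$$
So $g$ is nonzero at one or more of the four sign patterns. Each pattern has probability at least $q^2$, which proves (2).

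The rows are independent, so $f$ is a relation with probability at most $(1-q^2)^n$. Up to sign, there are $(3^R-1)/2$ choices of $f$. By Steps 1 and 2, summing over them proves the theorem. $\square$

### Proof of Corollary 2

If $r=1$, there is no relation, so $\varepsilon=0$. Let $r\ge2$ and put $N=(3^R-1)/2$. Then $R\le r^2/2$, so $N\le3^{r^2/2}\le e^{r^2}$. Since $0\le\varepsilon\le1$, Theorem 1 gives
$$\varepsilon\le\varepsilon^\theta\le N^\theta e^{-\theta q^2n}\qquad(0<\theta\le1).$$
For (a), take $\theta=1/4$. For (b), take $\theta=4/r^2$. Then $N^\theta=4$ if $r=2$, and $N^\theta\le9\le r^2$ if $r\ge3$. $\square$

This completes the proof of (T1), (T2) and (T3).

## 3. A complement: the sharp range for every bias

With somewhat more work, one can come within an additive constant of the Laurent–Poljak limit $r<\sqrt{2n}+1$. To my knowledge this is new for $p\ne\frac12$. At $p=\frac12$, Luh's theorem reaches the exact threshold, which the following result does not.

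**Theorem 3.** If $n\ge R$, then
$$\varepsilon\le\exp\left(\frac{2r}{q^2}-\frac{q^2}{2}\Bigl(n-\binom r2\Bigr)\right).$$
In particular, if $r\le\sqrt{2n}-8/q^4$, then $\varepsilon\le\exp(-2\sqrt{2n}/q^2)$.

Here we do expose the rows one at a time, controlling common zero sets of spaces of polynomials in the spirit of [ASW].

Let $Q$ be the $R$-dimensional real space of polynomials (1), and let $z$ be a row of $W$. A subspace *vanishes at $z$* if all its elements do. For $1\le d\le R$, let $\rho_d$ be the supremum of $\mathbb P\{V\text{ vanishes at }z\}$ over all $d$-dimensional subspaces $V\subseteq Q$. The proof of (2) works unchanged over $\mathbb R$, so $\rho_d\le1-q^2$.

**Lemma 4.** $\sum_{d=1}^R\rho_d\le2r/q^2$.

*Proof.* We show that
$$\rho_d\le(k+1)(1-q)^k,\qquad k=\lfloor d/(2r)\rfloor. \tag{3}$$
This suffices, because each $k$ arises from at most $2r$ values of $d$, and $\sum_{k\ge0}(k+1)(1-q)^k=q^{-2}$. We may assume $k\ge1$.

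We use the observation behind Odlyzko's lemma [Od]. It follows by revealing the coordinates of $z$ in order.

> $(*)$ If an event forces each of $k$ specified coordinates of $z$ to equal a given function of the preceding coordinates, then its probability is at most $(1-q)^k$.

Let $\dim V=d$, and let $V_j$ consist of the elements of $V$ that involve only $x_1,\dots,x_j$. For $j\ge2$, write each $f\in V_j$ as $x_j\ell+g$, where $\ell$ and $g$ involve only $x_1,\dots,x_{j-1}$. Let $\Lambda_j$ be the space of linear forms $\ell$ that occur.

The map $f\mapsto\ell$ has kernel $V_{j-1}$, and $\dim V_1\le1$. Hence
$$d\le1+\sum_{j=2}^r\dim\Lambda_j .$$
Each $\Lambda_j$ has dimension less than $r$. At least $k$ of them have dimension at least $k$, since otherwise $d\le1+2(k-1)r<2kr$. Fix a set $J$ of $k$ such indices.

For $j\in J$, Gaussian elimination gives $k$ forms in $\Lambda_j$ whose last variables are distinct. By $(*)$, the space $\Lambda_j$ vanishes at $z$ with probability at most $(1-q)^k$.

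Now consider the event that $V$ vanishes at $z$ but no $\Lambda_j$ with $j\in J$ does. For each $j\in J$, use only $z_1,\dots,z_{j-1}$ to choose $x_j\ell+g\in V_j$ with $\ell(z)\ne0$. The event forces $z_j=-g(z)/\ell(z)$. By $(*)$, it too has probability at most $(1-q)^k$. Adding these $k+1$ bounds proves (3). $\square$

*Proof of Theorem 3.* Let $D_t$ be the dimension of the space of polynomials in $Q$ that vanish at the first $t$ rows, so that $D_0=R$. Condition on these rows. If $D_t=d\ge1$, then $D_{t+1}=d$ with probability at most $\rho_d$, and otherwise $D_{t+1}=d-1$.

Put $\lambda=1-q^2/2$, and define the increasing function
$$\varphi(0)=0,\qquad\varphi(d)=\lambda^{1-d}\prod_{i=2}^d(1+\rho_i)\quad(1\le d\le R).$$
We have
$$\rho_d\,\varphi(d)+(1-\rho_d)\,\varphi(d-1)\le\lambda\,\varphi(d).$$
For $d=1$ this says $\rho_1\le\lambda$. For $d\ge2$ it rearranges to $\rho_d(1+\rho_d)\le2\lambda\rho_d$. Both hold because $\rho_d\le1-q^2$.

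It follows that $\mathbb E\,\varphi(D_{t+1})\le\lambda\,\mathbb E\,\varphi(D_t)$. Since $\varphi(1)=1$, Step 1 and Lemma 4 give
$$\varepsilon\le\mathbb P\{D_n\ge1\}\le\mathbb E\,\varphi(D_n)\le\lambda^n\varphi(R)\le\lambda^{\,n-\binom r2}e^{2r/q^2}.$$
The first claim follows from $\lambda\le e^{-q^2/2}$. For the second, if $r\le\sqrt{2n}-8/q^4$, then
$$n-\binom r2\ge\frac{(\sqrt{2n}-r)(\sqrt{2n}+r)}2\ge\frac{4(\sqrt{2n}+r)}{q^4}.$$
Substituting this into the first bound finishes the proof. $\square$
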